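\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fancybox}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dtv}{\mathrm d_{\mathrm{TV}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Regularization of McKean--Vlasov equations with a bounded measurable drift by a rough common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

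\begin{document}
\maketitle

\begin{center}
\shadowbox{\begin{minipage}{15cm}
\textbf{Abstract.}

A Brownian perturbation makes an ordinary differential equation well posed as soon as its drift is bounded and measurable. We ask whether the same holds on the Wasserstein space, for the Fokker--Planck equation driven by a common noise of order $\alpha$. Marx treated $\alpha>3/2$ and drifts with more than $3/2$ derivatives in space. On the real line, we prove that for $\alpha<3/4$ weak existence and uniqueness hold for every bounded measurable drift $b(t,x,\mu)$ and every compactly supported initial law. No regularity is needed in either $x$ or $\mu$. The threshold is sharp: uniqueness fails for every $\alpha>3/4$. In dimension $d\geq2$ it fails for every noise of this type, even with an additional idiosyncratic noise and a drift of class $\mathcal C^{d/2-1}$ in space. Finally, we show that the weak solutions constructed by Marx need not be strong.
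\end{minipage}}
\end{center}

\tableofcontents

\section{Introduction}

Fix $T>0$, and let $\mathcal P(\R^d)$ be the set of probability measures with a finite first moment, equipped with the Wasserstein distance $W_1$. This paper deals with the nonlinear equation
\begin{equation}\label{eq:det}
\partial_t\mu_t+\operatorname{div}\big(b(t,\cdot,\mu_t)\,\mu_t\big)=0
\end{equation}
when the velocity field $b$ is only bounded and measurable. Equation~\eqref{eq:det} may then have no solution, or several. For an ordinary differential equation, a Brownian motion cures both defects. It does so in the weak sense by Girsanov's theorem, and in the strong sense by the theorems of Zvonkin and Veretennikov~\cite{Zvo74,Ver80}. We want to know whether a common noise does the same for~\eqref{eq:det}.

In dimension one, Marx~\cite{Mar21} proposed to write $\mu_t$ through its quantile function $y_t$ and to move all particles with one random vector field:
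\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\dd y_t(u)&=b(t,y_t(u),\mu_t)\,\dd t+\int_\R\langle k\rangle^{-\alpha}\,\Re\big(e^{-iky_t(u)}\dd w(k,t)\big),\qquad u\in[0,1],\\
\mu_t&=\Leb_{[0,1]}\circ\, y_t^{-1},\qquad y_0=g.
\end{aligned}\right.
\end{equation}
Here $u\mapsto y_t(u)$ is non-decreasing, $w$ is a complex Brownian sheet, $\langle k\rangle=(1+k^2)^{1/2}$, and $\alpha>1/2$ is the \emph{order} of the noise. Marx also allows a mass factor in front of the noise, which we take equal to one. He proved that~\eqref{eq:main} is weakly well posed for $\alpha>3/2$, with no regularity of $b$ in $\mu$, provided that $b$ is bounded in $H^\alpha(\R)$ as a function of $x$.

Three questions follow from that theorem. Can the regularity in $x$ be dropped as well? Can this be done in higher dimension? Are the solutions adapted to the noise? We answer the first positively and find the exact range of $\alpha$, up to its endpoint. We answer the other two negatively.

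\subsection{McKean--Vlasov equations with irregular drift}

An idiosyncratic noise is averaged out in the definition of $\mu_t$. It removes the need for regularity in $x$, but not in $\mu$. Well-posedness is known for bounded measurable drifts that are Lipschitz in $\mu$ for the total variation distance~$\dtv$, see~\cite{Jou97,Lac18,MV20,RZ21}. Equations with an additional common noise are treated in~\cite{HSS21}.

A common noise makes $\mu_t$ itself random, so it can also act on the measure argument. Cardaliaguet and Jourdain~\cite{CJ26} show that an additive one does so when $b$ depends on $\mu$ through its mean. For a general dependence, the closest results are those of~\cite{Mar21}. Besides the theorem quoted above, that paper combines both kinds of noise and trades $\eta$ Sobolev derivatives in $x$ against a H\"older exponent $\delta$ in $\mu$, under the condition $\eta>\frac32(1-\delta)$. In both theorems, giving up all regularity in $\mu$ costs more than $3/2$ derivatives in $x$.

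A unique weak solution need not be strong. Tsirelson's example~\cite{Tsi75} shows this for a bounded drift that depends on the past. Markovian examples with unbounded or distributional drifts were found recently by Hess-Childs and Rowan~\cite{HR26} and by Luo and Zhao~\cite{LZ26}.

\subsection{Diffusions on the Wasserstein space and coalescing flows}

Equation~\eqref{eq:main} was designed as a well-posed substitute for the modified massive Arratia flow~\cite{Kon17,KR19}, whose uniqueness is an open problem. Other diffusions have been studied since. The rearranged stochastic heat equation of Delarue and Hammersley~\cite{DH22} has a smoothing semigroup and restores uniqueness in one-dimensional mean field games~\cite{DO24}. It involves a Laplacian in the label $u$ and a reflection term. Massive particle systems~\cite{Del24,DMS25} exist in every dimension, but they live on purely atomic measures.

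We keep equation~\eqref{eq:main} and lower its order. For $\alpha<3/2$ the noise is not Lipschitz, and the equation without drift describes a coalescing Harris flow~\cite{Har84,Mat89}. Only finitely many particles survive at any positive time, so the drift has to be reproduced by the noise at finitely many points. This way of using Girsanov's theorem goes back to Dorogovtsev~\cite{Dor07}, for Arratia's flow. The difficulty for a Harris flow is that nearby particles receive almost the same noise, which makes it expensive to push them in different directions.

\subsection{Main results}

\subsubsection{Well-posedness for every bounded measurable drift}

Weak solutions are defined in Paragraph~\ref{par:def}. A non-decreasing function $g:[0,1]\to\R$ is the quantile function of an arbitrary compactly supported law.

\begin{theointro}\label{th:wp}
Let $\frac12<\alpha<\frac34$. For every non-decreasing $g:[0,1]\to\R$ and every bounded Borel function $b:[0,T]\times\R\times\mathcal P(\R)\to\R$, equation~\eqref{eq:main} has a unique weak solution. Its law is equivalent to the law of the solution with $b=0$.
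\end{theointro}

The value $3/4$ has a simple origin. At time $t$, the surviving particles are about $\ell=t^{1/(3-2\alpha)}$ apart. Pushing each of these $1/\ell$ particles in a prescribed direction requires a vector field of squared $H^\alpha$-norm $\ell^{-2\alpha}$. This is integrable at $t=0$ exactly when $\alpha<3/4$. One cannot expect strong solutions in this range, since the Harris flow itself is not a function of $w$ when $\alpha<1$, see~\cite{WW04}.

\subsubsection{Failure of uniqueness above the threshold and in higher dimension}

When the cost is not integrable, a bounded drift can leave a mark on $\mu_t$ that the noise does not hide. It can then read the mark and copy it at a larger scale. In this way one bit of information travels from time $0$ to a positive time.

\begin{theointro}\label{th:sharp}
Let $\alpha>\frac34$ and $g(u)=u$. There is a bounded Borel drift, Lipschitz in $(x,\mu)$ at each fixed time, for which~\eqref{eq:main} has two weak solutions with different laws of $(\mu_t)_{t\leq T}$.
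\end{theointro}

In dimension $d$, let $W$ be a Gaussian vector field, Brownian in time, with spatial covariance $Q(x)=\int e^{ip\cdot x}\,\Gamma(\dd p)$. We say that $W$ has \emph{order at least} $\alpha>d/2$ if the measure $\nu=\operatorname{tr}\Gamma$ is finite and has, outside some ball, a density bounded by $C|p|^{-2\alpha}$. The restriction $\alpha>d/2$ is the integrability condition for this bound. The class contains Kraichnan noises of any regularity and compressibility~\cite{LR02}, noises with a rapidly decaying spectrum, and additive noises. For $\kappa\geq0$ and an idiosyncratic Brownian motion $B$, the conditional law of
$\dd X_t=b(t,X_t,\mu_t)\dd t+W(\dd t,X_t)+\sqrt\kappa\,\dd B_t$ satisfies
\begin{equation}\label{eq:spde}
\dd\mu_t+\operatorname{div}\big(b(t,\cdot,\mu_t)\mu_t\big)\dd t=\tfrac12A:\nabla^2\mu_t\,\dd t-\operatorname{div}\big(\mu_t\,W(\dd t,\cdot)\big),\qquad A=Q(0)+\kappa I.
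\end{equation}

\begin{theointro}\label{th:dim}
Let $d\geq2$ and $\kappa\geq0$, let $W$ have order at least $\alpha>d/2$, and let $\mu_0$ have a smooth compactly supported density. For all $0\leq\eta<\alpha-1$ and $0\leq\delta<1-1/\alpha$, there is a bounded Borel drift satisfying
\[
\|b(t,\cdot,\mu)\|_{\mathcal C^\eta}\leq C,\qquad |b(t,x,\mu)-b(t,x,\mu')|\leq C\,\dtv(\mu,\mu')^\delta,
\]
for which~\eqref{eq:spde} has two weak solutions starting from $\mu_0$ with different laws.
\end{theointro}

The values $\eta=d/2-1$ and $\delta=1-2/d$ are admissible whatever the noise. So, within this class of noises, the regularization of all bounded measurable drifts is a one-dimensional phenomenon. Moreover, no such noise lowers the Lipschitz assumption of~\cite{Jou97} to the H\"older exponent $1-2/d$.

\subsubsection{A unique weak solution that is not strong}

Our last result takes place under the assumptions of Marx's theorem.

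\begin{theointro}\label{th:strong}
Let $\alpha=2$ and $g(u)=u$. There are $\chi\in\mathcal C_c^\infty(\R)$ and a Borel function $\beta:\mathcal P(\R)\to[0,1]$ such that equation~\eqref{eq:main} with $b(x,\mu)=\beta(\mu)\chi(x)$ has a unique weak solution, but no solution adapted to the completed filtration of $w$.
\end{theointro}

This drift is bounded, autonomous and Markovian, so Veretennikov's theorem fails for~\eqref{eq:main}. The reason is that the fine structure of $\mu_t$ records a time integral of the past.

We do not treat the endpoint $\alpha=3/4$, initial laws with unbounded support, or noises that depend on $\mu$. In particular, we say nothing about the uniqueness of the modified massive Arratia flow. The drifts in Theorems~\ref{th:sharp} and~\ref{th:dim} depend on time.

\paragraph{Organisation of the paper.}
Theorem~\ref{th:wp} is proved in Section~\ref{sec:wp}, Theorems~\ref{th:sharp} and~\ref{th:dim} in Section~\ref{sec:nonuniq}, and Theorem~\ref{th:strong} in Section~\ref{sec:strong}.

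\paragraph{Notations.}
The letters $C$ and $c$ denote positive constants that may vary between occurrences. We write $\langle\mu,\psi\rangle=\int\psi\,\dd\mu$ and $\widehat\mu(q)=\int e^{-iq\cdot x}\mu(\dd x)$. In dimension one,
\[
Q(x)=\int_\R\langle k\rangle^{-2\alpha}\cos(kx)\,\dd k,\qquad \sigma^2(r)=2\big(Q(0)-Q(r)\big)=4\int_\R\langle k\rangle^{-2\alpha}\sin^2(kr/2)\,\dd k .
\]

\section{Regularization by a noise of order less than \texorpdfstring{$3/4$}{3/4}}
\label{sec:wp}

\subsection{The notion of solution and the diffusion without drift}
\label{par:def}

Let $\D$ be the set of dyadic rationals of $[0,1]$. Let $\mathcal Y$ be the closed subset of $\mathcal C([0,T])^\D$ formed by the families $(y_t(u))$ that are non-decreasing in $u$. All monotone extensions of $y_t$ to $[0,1]$ define the same measure $\mu_t$, and $y\mapsto\mu$ is continuous from $\mathcal Y$ to $\mathcal C([0,T],\mathcal P(\R))$.

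\begin{defin}\label{def:sol}
A \emph{weak solution} of~\eqref{eq:main} is a probability measure on $\mathcal Y$ under which $y_0=g$ and the processes
\[
M_t(u)=y_t(u)-g(u)-\int_0^tb(s,y_s(u),\mu_s)\,\dd s,\qquad u\in\D,
\]
are martingales with $\dd\langle M(u),M(v)\rangle_t=Q(y_t(u)-y_t(v))\,\dd t$.
\end{defin}

Any monotone solution of the stochastic equation~\eqref{eq:main} has these properties. Conversely, the sheet $w$ can be recovered on a larger space by the martingale representation theorem. We use the same definition when the drift is a progressively measurable random function $b_t(x)$.

The function $Q$ is smooth away from $0$, and the matrix $Q_\Sigma=(Q(x-x'))_{x,x'\in\Sigma}$ is positive definite for every finite set $\Sigma\subset\R$. The integral formula for $\sigma^2$ gives
\begin{equation}\label{eq:sigma}
\sigma^2(r)\leq Cr^{2(\alpha\wedge1)-1}\quad(r\geq0),\qquad\qquad \sigma^2(r)\geq c\,r^{2\alpha-1}\quad(0\leq r\leq1).
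\end{equation}

The next lemma is classical~\cite{Har84}; we recall the argument.

\begin{lemme}\label{lem:harris}
Let $\alpha>1/2$. If $b$ is bounded and Lipschitz in $(x,\mu)$ uniformly in $t$, then~\eqref{eq:main} has a weak solution. If $b=0$, this solution is unique, and we denote it by $\P^0$.
\end{lemme}

\begin{proof}
Remove the frequencies $|k|>N$ from the noise. The coefficients are then Lipschitz, and Picard iteration gives a strong solution. Given $\mu$, all particles solve the same Lipschitz equation, so their order is preserved. The coefficients are bounded uniformly in $N$, hence the laws are tight on $\mathcal Y$. The truncated covariances converge uniformly to $Q$, so every limit point is a weak solution.

Let $b=0$ and fix finitely many labels. The difference between two particles is a non-negative martingale, so it stays at $0$ once it gets there. Between collisions, the distinct particles form a diffusion with a smooth non-degenerate covariance. This determines their law.
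\end{proof}

\subsection{The cost of a bounded drift}

In the rest of this section $\frac12<\alpha<\frac34$, so that $\gamma:=2\alpha-1$ belongs to $(0,\frac12)$. Put $\Psi(r)=(r\wedge1)^{-\gamma}\one_{\{r>0\}}$. For $\Sigma=\{x_1<\dots<x_N\}$, let
\[
\mathcal G(\Sigma)=1+\sum_{i<N}\Psi(x_{i+1}-x_i),
\]
and let $\mathcal G(\Sigma)=\infty$ if $\Sigma$ is infinite. We apply this to $\Sigma_t=\{y_t(u):u\in\D\}$.

\begin{prop}\label{prop:gaps}
For every weak solution whose drift $b_t(x)$ is progressively measurable and bounded by $\Lambda$,
\[
\E\int_0^T\mathcal G(\Sigma_t)\,\dd t\leq C,
\]
where $C$ depends only on $\alpha$, $T$, $\Lambda$ and $g(1)-g(0)$.
\end{prop}

\begin{proof}
Let $u<v$ and $R_t=y_t(v)-y_t(u)\geq0$. The drift of $R$ is bounded by $2\Lambda\one_{\{R>0\}}$, and $\dd\langle R\rangle=\sigma^2(R)\dd t$. Define a concave $\mathcal C^1$-function $\phi$ by
\[
\phi(0)=0,\qquad\phi'(r)=\int_r^\infty z^{-2\gamma}\one_{\{0<z\leq1\}}\dd z .
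\]
Since $2\gamma<1$, we have $0\leq\phi'\leq L:=(1-2\gamma)^{-1}$. This is the only place where $\alpha<3/4$ is needed. The It\^o--Tanaka formula, the occupation times formula and~\eqref{eq:sigma} give
\[
c\,\E\int_0^TR_t^{-\gamma}\one_{\{0<R_t\leq1\}}\dd t\leq LR_0+2L\Lambda\,\E\int_0^T\one_{\{R_t>0\}}\dd t.
\]
In particular the left-hand side is finite. Choose $r_0\in(0,1)$ with $2L\Lambda\leq\frac c2r_0^{-\gamma}$. The part of the last integral where $R_t\leq r_0$ is absorbed by the left-hand side, and $\one_{\{R>r_0\}}\leq R/r_0$. Therefore
\begin{equation}\label{eq:pair}
\E\int_0^T\Psi(R_t)\,\dd t\leq C\Big(R_0+\E\int_0^TR_t\,\dd t\Big).
\end{equation}

Apply~\eqref{eq:pair} to $R^{n,j}=y((j+1)2^{-n})-y(j2^{-n})$ and sum over $0\leq j<2^n$. The right-hand side telescopes, and $\E[y_t(1)-y_t(0)]\leq g(1)-g(0)+2\Lambda T$. Hence $\E\int_0^T\sum_j\Psi(R^{n,j}_t)\dd t$ is bounded uniformly in $n$.

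If $\Sigma_t$ is finite, then for large $n$ the non-zero $R_t^{n,j}$ are exactly its gaps. If it is infinite, their number tends to infinity. In both cases $1+\sum_j\Psi(R_t^{n,j})\to\mathcal G(\Sigma_t)$, and Fatou's lemma concludes the proof.
\end{proof}

\begin{lemme}\label{lem:interp}
For every finite set $\Sigma$ and every $\mathbf b\in\R^\Sigma$, we have $\mathbf b\cdot Q_\Sigma^{-1}\mathbf b\leq C|\mathbf b|_\infty^2\,\mathcal G(\Sigma)$.
\end{lemme}

\begin{proof}
Let $h\in H^\alpha(\R)$ coincide with $\mathbf b$ on $\Sigma$. Fourier inversion and the Cauchy--Schwarz inequality give
$|\mathbf a\cdot\mathbf b|\leq C\|h\|_{H^\alpha}(\mathbf a\cdot Q_\Sigma\mathbf a)^{1/2}$ for all $\mathbf a\in\R^\Sigma$. With $\mathbf a=Q_\Sigma^{-1}\mathbf b$, we obtain $\mathbf b\cdot Q_\Sigma^{-1}\mathbf b\leq C\|h\|^2_{H^\alpha}$.

Take $h=\sum_i\mathbf b_i\,\omega((\cdot-x_i)/r_i)$, where $\omega\in\mathcal C_c^\infty(-1,1)$, $\omega(0)=1$, and $2r_i=1\wedge\operatorname{dist}(x_i,\Sigma\setminus\{x_i\})$. Since $\alpha<1$,
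\[
\|h\|_{H^\alpha}^2\leq C\|h\|_{L_2}^2+C\iint\frac{|h(x)-h(x')|^2}{|x-x'|^{1+2\alpha}}\,\dd x\,\dd x' .
\]
The bumps have disjoint supports, so at most two of them contribute to $h(x)-h(x')$. By scaling, $\|h\|^2_{H^\alpha}\leq C\sum_i\mathbf b_i^2r_i^{-\gamma}\leq C|\mathbf b|_\infty^2\mathcal G(\Sigma)$.
\end{proof}

\subsection{Well-posedness of the equation with drift}

Fix a bounded Borel drift $b$ and an enumeration of $\D$. When $\Sigma_t$ is finite, let $\mathbf b_t$ be the restriction of $b(t,\cdot,\mu_t)$ to $\Sigma_t$. For each $x\in\Sigma_t$, put $a_t(u)=(Q_{\Sigma_t}^{-1}\mathbf b_t)(x)$ for the first label $u$ with $y_t(u)=x$. Put $a_t(u)=0$ for all other labels. Then
\begin{equation}\label{eq:inverse}
\sum_ua_t(u)\,Q(y_t(u)-y_t(v))=b(t,y_t(v),\mu_t),\qquad v\in\D .
\end{equation}
Let $e_t=\mathbf b_t\cdot Q_{\Sigma_t}^{-1}\mathbf b_t$. When $\Sigma_t$ is infinite, let $a_t=0$ and $e_t=\infty$. All these are progressively measurable functionals on $\mathcal Y$. By Proposition~\ref{prop:gaps} and Lemma~\ref{lem:interp}, the energy $E_t=\int_0^te_s\,\dd s$ satisfies
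\begin{equation}\label{eq:energy}
\E[E_T]\leq C
\end{equation}
under every weak solution whose drift is bounded by $\|b\|_\infty$, including $\P^0$.

Under $\P^0$, the integral $L_t=\int_0^t\sum_ua_s(u)\,\dd y_s(u)$ is thus a martingale with bracket $E_t$. It is defined by keeping only the times at which $a_s$ is carried by the first $N$ labels, and letting $N\to\infty$. We set
\[
G_t=\exp\big(L_t-\tfrac12E_t\big),\qquad\tau_n=\inf\{t:E_t\geq n\}\wedge T .
\]

\begin{proof}[Proof (Theorem~\ref{th:wp}, existence part)]
By Novikov's criterion, $\P^n=G_{\tau_n}\P^0$ is a probability measure. By Girsanov's theorem and~\eqref{eq:inverse}, it is a weak solution with drift $b\one_{\{t\leq\tau_n\}}$. So~\eqref{eq:energy} applies to $\P^n$, and
\[
\E^0[G_T]\geq\P^n[\tau_n=T]\geq1-C/n .
\]
Hence $G$ is a martingale, and $G_T\P^0$ is a weak solution with drift $b$. It is equivalent to $\P^0$ because $G_T>0$.
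\end{proof}

\begin{proof}[Proof (Theorem~\ref{th:wp}, uniqueness part)]
Let $\P$ be a weak solution and $\widetilde L_t=\int_0^t\sum_ua_s(u)\,\dd M_s(u)=L_t-E_t$. Under the probability measure $\exp(-\widetilde L_{\tau_n}-\frac12E_{\tau_n})\,\P=G_{\tau_n}^{-1}\P$, the drift vanishes up to time $\tau_n$.

The martingale problem without drift is well posed for every initial condition, by Lemma~\ref{lem:harris}. Its solutions stopped at $\tau_n$ are therefore unique too, since they can be extended beyond $\tau_n$ by concatenation~\cite[Chapter 6]{SV79}. Thus $G_{\tau_n}^{-1}\P$ and $\P^0$ agree up to time $\tau_n$, and $\P=G_T\P^0$ on the event $\{E_T<n\}$. By~\eqref{eq:energy}, these events exhaust $\mathcal Y$ under both measures.
\end{proof}

\section{Drifts for which uniqueness in law fails}
\label{sec:nonuniq}

A \emph{weak solution} of~\eqref{eq:spde} is a continuous $\mathcal P(\R^d)$-valued process such that, for all $\psi\in\mathcal C^2_b$,
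\[
M^\psi_t=\langle\mu_t,\psi\rangle-\langle\mu_0,\psi\rangle-\int_0^t\big\langle\mu_s,\tfrac12A:\nabla^2\psi+b(s,\cdot,\mu_s)\cdot\nabla\psi\big\rangle\dd s
\]
is a martingale with bracket $\int_0^t\iint\nabla\psi(x)\cdot Q(x-x')\nabla\psi(x')\,\mu_s(\dd x)\mu_s(\dd x')\,\dd s$.

Solutions exist when $b$ is bounded and Lipschitz in $(x,\mu)$ uniformly in $t$. Indeed, after truncation of $\Gamma$, the conditional McKean--Vlasov equation has Lipschitz coefficients and a strong solution~\cite{KX99}. Its conditional laws satisfy
\begin{equation}\label{eq:tight}
\E\big[W_1(\mu_t,\mu_s)^4\big]\leq C|t-s|^2,\qquad\E\sup_{t\leq T}\langle\mu_t,|x|^2\rangle\leq C,
\end{equation}
where $C$ depends on $b$ only through $\|b\|_\infty$. So they are tight, and the limit points are weak solutions that satisfy~\eqref{eq:tight}.

\subsection{Transmission of one bit from time zero}

This paragraph applies to both~\eqref{eq:main} and~\eqref{eq:spde}. Let $t_j=10^{-j}$ and $I_j=[t_{j+1},t_j)$. Suppose that, for every large $j$, we are given a Lipschitz vector field $v_j(x,\mu)$ bounded by $1$ and a Lipschitz function $Z_j(\mu)$. The field $v_j$ will write the bit, and $Z_j$ will read it. We consider drifts of the form
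\begin{equation}\label{eq:theta}
b_t(x)=\theta_t\,v_j(x,\mu_t)\qquad\text{for }t\in I_j,
\end{equation}
where $\theta$ is progressively measurable, takes values in $[-1,1]$, and vanishes after a small time $t_{j_0}$.

\begin{defin}
The family $(v_j,Z_j)$ is a \emph{relay} if there is a summable sequence $(p_j)$ such that, for all large $j_0$, all $j\geq j_0$ and every weak solution with a drift of the form~\eqref{eq:theta},
\begin{equation}\label{eq:relay}
\P\Big[\sup_{t_j\leq t\leq t_{j-1}}\Big|Z_j(\mu_t)-\frac1{2t_j}\int_{I_j}\theta_s\,\dd s\Big|>\frac15\Big]\leq p_j .
\end{equation}
\end{defin}

\begin{prop}\label{prop:relay}
Let $(v_j,Z_j)$ be a relay and $\Theta(z)=(-1)\vee(4z)\wedge1$. For $j_0$ large, define
\begin{equation}\label{eq:feedback}
b(t,x,\mu)=\sum_{j\geq j_0}\one_{I_j}(t)\,\Theta\big(Z_{j+1}(\mu)\big)\,v_j(x,\mu).
\end{equation}
Then the equation with drift $b$ has two weak solutions with different laws of $\mu_{t_{j_0}}$.
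\end{prop}

\begin{proof}
Choose $j_0$ with $\sum_{j\geq j_0}p_j\leq1/4$ and $t_{j_0-1}\leq T$. For $n>j_0$, let $b^{n,\pm}$ be equal to $0$ before $t_{n+1}$, to $\pm v_n$ on $I_n$, and to $b$ after $t_n$. This drift is Lipschitz uniformly in time, so it has a weak solution $\P^{n,\pm}$. It is also of the form~\eqref{eq:theta}.

Work under $\P^{n,+}$, outside the exceptional events in~\eqref{eq:relay}. If $\theta=1$ on $I_j$, then $Z_j(\mu_t)\geq\frac9{20}-\frac15=\frac14$ on $[t_j,t_{j-1}]$. When $j>j_0$, this forces $\theta=1$ on $I_{j-1}$. We start from $j=n$ and argue by downward induction. The same reasoning applies to $\P^{n,-}$, so
\begin{equation}\label{eq:bit}
\P^{n,\pm}\big[\pm Z_{j_0}(\mu_{t_{j_0}})\geq\tfrac14\big]\geq\tfrac34 .
\end{equation}

Both sequences are tight, because the coefficients are bounded; for~\eqref{eq:spde} we use~\eqref{eq:tight}. The function $b(t,\cdot,\cdot)$ is bounded and continuous, and $b^{n,\pm}=b$ after $t_n$. Hence limit points $\P^\pm$ are weak solutions with drift $b$. The events in~\eqref{eq:bit} are closed and disjoint, so~\eqref{eq:bit} passes to the limit and $\P^+\neq\P^-$.
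\end{proof}

\subsection{Sharpness of the threshold on the line}

\begin{proof}[Proof (Theorem~\ref{th:sharp})]
Let $\bar\alpha=\alpha\wedge1$. Since $\bar\alpha>3/4$, we can choose
\[
3-2\bar\alpha<\gamma_1<\gamma_2<2\bar\alpha,\qquad\eps_j=t_j^{1/\gamma_1},\qquad k_j=8\big\lceil t_j^{-1/\gamma_2}\big\rceil .
\]
Note that $\gamma_1>1$. Let $U_j$ be $[\frac18,\frac38]$ for even $j$ and $[\frac58,\frac78]$ for odd $j$. Let $\phi_j:[0,1]\to[-1,1]$ be a $Ck_j$-Lipschitz function that equals $\cos(2\pi k_ju)$ on $U_j$ and vanishes on $U_{j+1}$. With $h_j=4\phi_j\one_{U_j}$, we have
\begin{equation}\label{eq:orth}
\int_0^1|h_j|\leq1,\qquad\int_0^1h_j\phi_j=\frac12,\qquad\int_0^1h_j\phi_{j-1}=0 .
\end{equation}
Let $H(s)=0\vee\frac{s+1}2\wedge1$, and let $F_j(x,\mu)=\int H(4(x-z)/\eps_j)\,\mu(\dd z)$ be a smoothed distribution function. Writing $y^\mu$ for the quantile function of $\mu$, we define
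\[
v_j(x,\mu)=\phi_j\big(F_j(x,\mu)\big),\qquad Z_j(\mu)=\frac1{t_j}\int_0^1h_j(u)\big(y^\mu(u)-u\big)\dd u .
\]
These functions are Lipschitz. By Proposition~\ref{prop:relay}, it is enough to check that they form a relay.

Take a solution with a drift of the form~\eqref{eq:theta}. Riemann sums over $\D$ give
\begin{equation}\label{eq:Zline}
t_jZ_j(\mu_t)=\int_0^t\!\!\int_0^1h_j(u)\,b_s(y_s(u))\,\dd u\,\dd s+N_t,
\end{equation}
where $N$ is a continuous martingale with
\[
\frac{\dd\langle N\rangle_t}{\dd t}=\int_\R\langle p\rangle^{-2\alpha}\Big|\int_0^1h_j(u)e^{-ipy_t(u)}\dd u\Big|^2\dd p.
\]

\emph{Step 1: the martingale term.}
Let $J(x)=\int h_j(u)\one_{\{y_t(u)\leq x\}}\dd u$. By monotonicity of $y_t$, this is a value of the primitive of $h_j$, so $|J|\leq1/k_j$. Moreover, $J$ has total variation at most $1$ and vanishes outside $[y_t(0),y_t(1)]$. We have
\[
\frac{\dd\langle N\rangle_t}{\dd t}=\int_\R p^2\langle p\rangle^{-2\alpha}|\widehat J(p)|^2\dd p .
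\]
By Plancherel's formula, the frequencies $|p|\leq k_j$ contribute at most $Ck_j^{-2\bar\alpha}(y_t(1)-y_t(0))$. For the higher frequencies,
\[
\int_{P\leq|p|\leq2P}|\widehat J(p)|^2\dd p\leq C\|J(\cdot+1/P)-J\|_{L_2}^2\leq\frac C{k_jP}.
\]
Summing over $P=2^lk_j$, $l\geq0$, we see that they contribute at most $Ck_j^{-2\alpha}$. By Doob's inequality,
\[
t_j^{-2}\,\E\sup_{t\leq t_{j-1}}N_t^2\leq Ct_j^{-1}k_j^{-2\bar\alpha}\leq Ct_j^{2\bar\alpha/\gamma_2-1}.
\]

\emph{Step 2: the drift term.}
Let $i\in\{j-1,j\}$ and $u\in U_j$. Choose dyadic labels
$u-\eps_i\leq u_1<u_2\leq u\leq u_3<u_4\leq u+\eps_i$ with $u_2-u_1\geq\eps_i/2$ and $u_4-u_3\geq\eps_i/2$. As long as $y(u_2)-y(u_1)$ and $y(u_4)-y(u_3)$ are at least $\eps_i/4$, we have $|F_i(y_t(u),\mu_t)-u|\leq\eps_i$.

Stop either difference when it has moved by $\eps_i/4$. Up to time $t_i$, its drift contributes at most $2t_i$, which is less than $\eps_i/8$ for large $i$. By~\eqref{eq:sigma}, its martingale part has variance at most $Ct_i\eps_i^{2\bar\alpha-1}$. So it is stopped before $t_i$ with probability at most $Ct_i\eps_i^{2\bar\alpha-3}$. Therefore, for $t\leq t_i$,
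\[
\E\big|v_i(y_t(u),\mu_t)-\phi_i(u)\big|\leq C\big(k_i\eps_i+t_i\eps_i^{2\bar\alpha-3}\big)\leq Ct_j^c .
\]

In~\eqref{eq:Zline}, the times $s<t_{j+1}$ contribute at most $t_j/10$. On $I_j$ and $I_{j-1}$, we replace $v_i(y_s(u),\mu_s)$ by $\phi_i(u)$ and use~\eqref{eq:orth}. This gives $\frac12\int_{I_j}\theta_s\dd s$, up to an error whose supremum in $t$ has mean at most $Ct_j^{1+c}$. With Step~1 and Markov's inequality, we obtain~\eqref{eq:relay} with $p_j=Ct_j^c$.
\end{proof}

\subsection{Higher dimension}

We work under the assumptions of Theorem~\ref{th:dim}. Increasing $\eta$ if necessary, we may choose $\rho>0$ such that
\begin{equation}\label{eq:rho}
1+\eta+\rho\leq\alpha,\qquad\delta(1+\eta+\rho)\leq\eta .
\end{equation}
For a weak solution, put $n_t(q)=\E|\widehat\mu_t(q)|^2$, and let $M(q)$ be the martingale associated with $\psi=e^{-iq\cdot x}$. As is usual for Kraichnan's model, we work with the equations for these second moments. We have
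\begin{align}
\dd\widehat\mu_t(q)&=-\tfrac12\,q\cdot Aq\;\widehat\mu_t(q)\,\dd t-iq\cdot\widehat{b_t\mu_t}(q)\,\dd t+\dd M_t(q),\label{eq:fourier}\\
\frac{\dd}{\dd t}\E|M_t(q)|^2&\leq|q|^2\int n_t(q-p)\,\nu(\dd p).\label{eq:bracket}
\end{align}

\begin{lemme}\label{lem:fourier}
Let $K$ be large, $\tau=10K^{-2-\rho}$ and $m=K^{-1-\eta-\rho}$. If the drift is bounded by $CK^{-\eta}$ on $[0,\tau]$, then for $K\leq|q|\leq2K$,
\[
\sup_{t\leq\tau}n_t(q)\leq Cm^2,\qquad\E|M_\tau(q)|^2\leq CK^{-\rho}m^2 .
\]
\end{lemme}

\begin{proof}
\emph{Step 1: an averaged bound.}
Let $\Phi(z)=\exp(-(1+K^2|z|^2)^{1/2})$. We apply It\^o's formula to $|\widehat\mu_t(q)|^2$ and integrate against the Fourier transform of $\Phi$. This gives
\[
\frac{\dd}{\dd t}\E\iint\Phi(x-x')\,\dd\mu_t\dd\mu_t=\E\iint\Big[\big(A-Q(x-x')\big):\nabla^2\Phi+\big(b_t(x)-b_t(x')\big)\cdot\nabla\Phi\Big]\dd\mu_t\dd\mu_t,
\]
where the derivatives of $\Phi$ are evaluated at $x-x'$. Now $|\nabla\Phi|\leq K\Phi$, $|\nabla^2\Phi|\leq CK^2\Phi$ and $K^2\tau\leq1$, and $\mu_0$ has a bounded density. By Gronwall's lemma, $\E\iint\Phi\,\dd\mu_t\dd\mu_t\leq CK^{-d}$ for $t\leq\tau$. Hence, for $P\geq K$,
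\begin{equation}\label{eq:ball}
\int_{|q|\leq P}n_t(q)\,\dd q\leq CP^d\,\E\iint e^{-P^2|x-x'|^2/4}\,\dd\mu_t\dd\mu_t\leq C(P/K)^d .
\end{equation}

\emph{Step 2: a pointwise bound.}
Fix an integer $L$ with $(L-1)\rho\geq2\alpha$. For $0\leq i\leq L$, let
\[
\mathcal A_i=\Big\{q:\;1-\frac i{2L}\leq\frac{|q|}K\leq2+\frac i{2L}\Big\},\qquad N_i=\sup_{t\leq\tau,\;q\in\mathcal A_i}n_t(q).
\]
Let $q\in\mathcal A_i$ with $i<L$. If $|p|\leq K/(2L)$, then $q-p\in\mathcal A_{i+1}$. The other values of $p$ are split into the shells $P\leq|p|\leq2P$, with $P=2^lK/(2L)$ and $l\geq0$. By~\eqref{eq:ball}, the bound on $\nu$ and the inequality $2\alpha>d$,
\[
\int n_t(q-p)\,\nu(\dd p)\leq CN_{i+1}+C\sum_PP^{-2\alpha}(1+P/K)^d\leq C\big(N_{i+1}+K^{-2\alpha}\big).
\]
By~\eqref{eq:rho}, $K^{-2\alpha}\leq m^2$. So~\eqref{eq:bracket} yields
\begin{equation}\label{eq:Mq}
\E|M_\tau(q)|^2\leq CK^{-\rho}\big(N_{i+1}+m^2\big).
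\end{equation}

We now solve~\eqref{eq:fourier} by variation of constants. The initial value $\widehat\mu_0(q)$ decays faster than any power of $K$, and the drift contributes at most $CK^{1-\eta}\tau\leq Cm$. Thus $N_i\leq Cm^2+CK^{-\rho}N_{i+1}$. Since $N_L\leq1$, iteration gives
\[
N_0\leq N_1\leq Cm^2+CK^{-(L-1)\rho}\leq Cm^2 .
\]
The second claim is~\eqref{eq:Mq} with $i=0$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{th:dim})]
Let $K_j=t_j^{-1/(2+\rho)}$ and $m_j=K_j^{1-\eta}t_j=K_j^{-1-\eta-\rho}$. Let $\mathbf e_j$ be the first basis vector of $\R^d$ for odd $j$, and the second one for even $j$. We define
\[
\psi_j(x)=\sin(K_j\mathbf e_j\cdot x),\qquad v_j(x)=K_j^{-\eta}\cos(K_j\mathbf e_j\cdot x)\,\mathbf e_j,\qquad Z_j(\mu)=\langle\mu,\psi_j\rangle/m_j .
\]
Take a solution with a drift of the form~\eqref{eq:theta}. Lemma~\ref{lem:fourier} applies with $K=K_j$ and $\tau=t_{j-1}$. We examine the terms of the equation for $\langle\mu_t,\psi_j\rangle$ on $[0,t_{j-1}]$.

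The initial value is $O(m_j^2)$. The second-order term has a supremum of mean at most $CK_j^2t_jm_j=CK_j^{-\rho}m_j$. The martingale has a supremum of mean at most $CK_j^{-\rho/2}m_j$. The drift contributes at most $m_j/10$ before time $t_{j+1}$. It contributes nothing on $I_{j-1}$, because $v_{j-1}\cdot\nabla\psi_j=0$. On $I_j$ it contributes
\[
\frac{m_j}{2t_j}\int_{I_j}\theta_s\big(1+\Re\,\widehat\mu_s(2K_j\mathbf e_j)\big)\dd s,\qquad\text{where }\E|\widehat\mu_s(2K_j\mathbf e_j)|\leq Cm_j .
\]
Hence~\eqref{eq:relay} holds with $p_j=CK_j^{-\rho/2}$, and Proposition~\ref{prop:relay} gives two solutions.

It remains to check the regularity of the drift~\eqref{eq:feedback}. The fields $v_j$ are bounded in $\mathcal C^\eta$. For $t\in I_j$,
\[
|b(t,x,\mu)-b(t,x,\mu')|\leq CK_j^{-\eta}\min\Big(1,\frac{\dtv(\mu,\mu')}{m_j}\Big)\leq CK_j^{-\eta}m_j^{-\delta}\,\dtv(\mu,\mu')^\delta,
\]
and $K_j^{-\eta}m_j^{-\delta}\leq1$ by~\eqref{eq:rho}.
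\end{proof}

\section{A drift without strong solution}
\label{sec:strong}

In this section $\alpha=2$ and $g(u)=u$. We write $W(\dd t,x)$ for the noise in~\eqref{eq:main}. Its covariance is $Q(x)=\frac\pi2(1+|x|)e^{-|x|}$. We use two results of Marx.
\begin{itemize}
\item[(M1)] \cite[Section 2.1]{Mar21} For $b=0$ there is a unique strong solution $y^0$. It is jointly continuous and of class $\mathcal C^1$ in $u$, and
$\log\partial_uy^0_t(u)=\int_0^t\partial_xW(\dd s,y^0_s(u))-\frac\pi4t$.
\item[(M2)] \cite[Section 2.2.1]{Mar21} If $b(x,\mu)$ is measurable and $\sup_\mu\|b(\cdot,\mu)\|_{H^2}<\infty$, there is a weak solution, and the law of $(y,w)$ is unique. It is obtained from the solution without drift by a Girsanov transformation, whose kernel at time $t$ is a linear function of $b(\cdot,\mu_t)$. In particular, the laws of $y$ and $y^0$ are equivalent.
\end{itemize}

\subsection{The present state records the past}

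\begin{lemme}\label{lem:memory}
For each $u\in(0,1]$ there is a Borel function $A_u:\mathcal P(\R)\to\R$ such that every solution in \textup{(M2)} satisfies
\[
A_u(\mu_t)=\int_0^t\big(y_s(u)-y_s(0)\big)\dd s\qquad\text{for almost every }(t,\omega).
\]
\end{lemme}

\begin{proof}
By equivalence of the laws, we may take $y=y^0$. Let $u_i=iu2^{-n}$ for $0\leq i\leq2^n$. Let $r_i$ and $\ell_i$ be the increments of $y_t$ and of $\log\partial_uy_t$ between $u_i$ and $u_{i+1}$. The field $\partial_xW$ has covariance $-Q''(x)=\frac\pi2(1-|x|)e^{-|x|}$. By (M1), $\ell_i$ is therefore a martingale with
\[
\frac{\dd\langle\ell_i\rangle}{\dd t}=\pi\big(1-(1-r_i)e^{-r_i}\big)=2\pi r_i+O(r_i^2),
\]
and this quantity is at most $2\pi r_i$. Thus $\E\sum_i\ell_i(t)^2\leq2\pi t$, and
\[
\sum_i\ell_i(t)^2=2\pi\int_0^t\big(y_s(u)-y_s(0)\big)\dd s+O\Big(\int_0^t\sum_ir_i^2\,\dd s\Big)+2N_t,\qquad N=\sum_i\int\ell_i\,\dd\ell_i .
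\]
With $h=\sum_i\ell_i\one_{[y(u_i),y(u_{i+1})]}$, Plancherel's formula gives
\[
\frac{\dd\langle N\rangle}{\dd t}=\int_\R\frac{k^4}{\langle k\rangle^4}|\widehat h(k)|^2\dd k\leq2\pi\max_ir_i\,\sum_i\ell_i^2 .
\]
By joint continuity, $\max_ir_i\to0$ uniformly in time. So the last two terms of the previous identity tend to $0$ in probability as $n\to\infty$. Along a deterministic subsequence, $\frac1{2\pi}\sum_i\ell_i(t)^2$ then converges to the desired integral for almost every $(t,\omega)$. This sum is a Borel function of $\mu_t$. We let $A_u$ be its limit where it exists, and $0$ elsewhere.
\end{proof}

\subsection{Construction of the drift}

Lemma~\ref{lem:memory} provides a clock and a coordinate on which the noise does not act directly. Along a solution, put
\[
\mathsf c_t=4\int_0^t\big(y_s(\tfrac14)-y_s(0)\big)\dd s,\qquad\mathsf a_t=\int_0^t\big(y_s(1)-y_s(0)\big)\dd s,\qquad R_t=\frac{\dd\mathsf a_t}{\dd\mathsf c_t}=\frac{y_t(1)-y_t(0)}{4(y_t(\frac14)-y_t(0))}.
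\]
For almost every $t$, these are Borel functions $\mathsf c(\mu_t)$, $\mathsf a(\mu_t)$ and $R(\mu_t)$ of the present state. For $k\geq1$, let
\[
c_k=2^{-k},\qquad\tau_k=c_k^6,\qquad\lambda_k=c_k^8,\qquad X_k(\mu)=\mathsf a(\mu)-(\mathsf c(\mu)-c_k)R(\mu).
\]
We call $\{t:c_k\leq\mathsf c_t\leq c_k+\tau_k\}$ the $k$-th \emph{window}. Larger values of $k$ correspond to earlier windows.

The drift follows the principle of Tsirelson's example~\cite{Tsi75}: the push in each window is a sensitive function of the effect of the previous push. As in~\cite{HR26}, we choose it at random. Let $\Xi_k=(\vartheta_k,(\xi_k(i))_{i\in\mathbb Z})$, where all these variables are independent and uniform on $[0,1]$. Given $\Xi=(\Xi_k)_{k\geq1}$, define
\[
\beta_\Xi(\mu)=\xi_k\big(\lfloor X_k(\mu)/\lambda_k+\vartheta_k\rfloor\big)\qquad\text{if }c_k\leq\mathsf c(\mu)\leq c_k+\tau_k .
\]
Put $\beta_\Xi(\mu)=0$ if there is no such $k$, or if $R(\mu)$ is undefined. Fix $\chi\in\mathcal C_c^\infty(\R)$ equal to $0$ on $[-\frac12,\frac12]$ and to $1$ on $[\frac34,\frac54]$. By (M2), the drift $\beta_\Xi(\mu)\chi(x)$ has a unique weak solution for every $\Xi$.

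\subsection{Non-existence of a strong solution}

\begin{proof}[Proof (Theorem~\ref{th:strong})]
Assume, for a contradiction, that a strong solution exists for almost every $\Xi$. Below, $k$ is always large, and the constants do not depend on $k$ or $n$.

\emph{Step 1: two solutions with the same noise.}
By (M2), the law of $(y,w)$ depends measurably on $\Xi$. Under our assumption, the conditional law of $y$ given $(\Xi,w)$ is a Dirac mass. So $y=\Phi(\Xi,w)$ for a measurable map $\Phi$, non-anticipating in $w$, with $\Xi$ independent of $w$.

Let $S_k$ be the time at which $\mathsf c_t$ reaches $c_k$, or $T$ if it does not. Before $S_k$ the drift uses only $(\Xi_j)_{j>k}$. By (M2), the law of $(y_{\cdot\wedge S_k},w)$ given $\Xi$ depends only on these variables. Consequently,
\begin{equation}\label{eq:past}
y_{\cdot\wedge S_k}\text{ is a function of }w\text{ and }(\Xi_j)_{j>k}.
\end{equation}

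Fix $n$. Let $\Xi'$ be obtained from $\Xi$ by resampling $\Xi_j$ independently for all $j\geq n$, and let $y'=\Phi(\Xi',w)$. We use primes for the quantities built from $y'$, and the superscript $0$ for those built from $y^0$. Put
\[
\widehat{\mathsf a}_k=\mathsf a_{S_k},\qquad\mathcal E_k=\big\{|\widehat{\mathsf a}_k-\widehat{\mathsf a}'_k|>\lambda_k\big\}.
\]
For fixed $k$, the variable $\widehat{\mathsf a}_k$ can be approximated in probability by functions of $w$ and finitely many $\Xi_j$. Hence
\begin{equation}\label{eq:close}
\P[\mathcal E_k]\to0\qquad\text{as }n\to\infty .
\end{equation}
We are going to contradict~\eqref{eq:close}.

Let $\zeta$ be the first time at which one of the processes $y(u)$, $y'(u)$, $u\in\{0,\frac14,1\}$, has moved by $\frac1{16}$. We have $\P[\zeta\leq t]\leq Ct$. Before $\zeta$, the particles $0$ and $\frac14$ feel no drift, so they follow $y^0$. Thus $\mathsf c=\mathsf c'=\mathsf c^0$, and the speed of this clock lies in $[\frac12,\frac32]$. The particle $1$ stays in the region where $\chi=1$. On the event $\{\zeta>8c_k\}$, of probability at least $1-Cc_k$, the windows $k$ and $k-1$ both end before $\zeta$.

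\emph{Step 2: the push is constant in each window.}
Let
\[
i_k=\lfloor\widehat{\mathsf a}_k/\lambda_k+\vartheta_k\rfloor,\qquad U_k=\xi_k(i_k).
\]
For almost every $t$ in the $k$-th window, $X_k(\mu_t)-\widehat{\mathsf a}_k=\int_{S_k}^t(R_s-R_t)\,\dd\mathsf c_s$. Before $\zeta$, the process $R$ is an It\^o process with bounded coefficients, and the window lasts at most $2\tau_k$. So, on $\{\zeta>8c_k\}$, the supremum of this difference has mean at most $C\tau_k^{3/2}=Cc_k\lambda_k$. It exceeds $c_k^{1/2}\lambda_k$ with probability at most $Cc_k^{1/2}$.

By~\eqref{eq:past}, $\vartheta_k$ is independent of $\widehat{\mathsf a}_k$. Hence $\widehat{\mathsf a}_k/\lambda_k+\vartheta_k$ is within $c_k^{1/2}$ of an integer with probability at most $2c_k^{1/2}$. Write $\beta_t=\beta_\Xi(\mu_t)$. We have shown that, outside an event of probability $Cc_k^{1/2}$, we have $\beta_t=U_k$ and $\beta'_t=U'_k$ almost everywhere in the $k$-th window.

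\emph{Step 3: the effect of the push.}
Let $\Delta=y(1)-y'(1)$. Before $\zeta$,
\[
\Delta_t=\int_0^t(\beta_s-\beta'_s)\,\dd s+N_t,\qquad\dd\langle N\rangle_t=\sigma^2(|\Delta_t|)\,\dd t\leq C\Delta_t^2\,\dd t .
\]
The time $S_{k-1}\wedge\zeta$ is at most $4c_k$. Before it, the windows have total length at most $2\sum_{j\geq k}\tau_j\leq4\tau_k$. By Gronwall's lemma,
\[
\E\sup_{t\leq S_{k-1}\wedge\zeta}N_t^2\leq Cc_k\tau_k^2 .
\]
On $\{\zeta>8c_k\}$ we have $S_{k-1}=S'_{k-1}=S^0_{k-1}$, and
\[
\widehat{\mathsf a}_{k-1}-\widehat{\mathsf a}'_{k-1}=\int_0^{S^0_{k-1}}\Delta_t\,\dd t=\int_0^{S^0_{k-1}}(S^0_{k-1}-s)(\beta_s-\beta_s')\,\dd s+\int_0^{S^0_{k-1}}N_t\,\dd t .
\]
Define
\[
\Gamma_k=\int_0^T\one_{\{c_k\leq\mathsf c_s^0\leq c_k+\tau_k\}}(S^0_{k-1}-s)\,\dd s,\qquad Y_k=\int_0^{S_k\wedge S'_k}(S^0_{k-1}-s)(\beta_s-\beta'_s)\,\dd s .
\]
By Step~2 and Chebyshev's inequality, outside an event of probability $Cc_k^{1/2}$,
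\begin{equation}\label{eq:effect}
\big|\widehat{\mathsf a}_{k-1}-\widehat{\mathsf a}'_{k-1}-\Gamma_k(U_k-U'_k)-Y_k\big|\leq c_k^{5/4}\tau_k\qquad\text{and}\qquad\Gamma_k\geq c_k\tau_k/5 .
\end{equation}

\emph{Step 4: a difference persists.}
Let $\mathcal A_k$ be the $\sigma$-field generated by $w$, $\vartheta_k$, $\vartheta'_k$ and $(\Xi_j,\Xi'_j)_{j>k}$. By~\eqref{eq:past}, the variables $\Gamma_k$, $Y_k$, $i_k$, $i'_k$ and the event $\mathcal E_k$ are $\mathcal A_k$-measurable. Given $\mathcal A_k$, the variables $U_k$ and $U'_k$ are independent and uniform in two cases. The first is $k=n$, because $\xi_n$ and $\xi_n'$ are independent. The second is $k<n$ on the event $\mathcal E_k$, because then $i_k\neq i'_k$.

In both cases, on $\{\Gamma_k\geq c_k\tau_k/5\}$,
\[
\P\Big[|\Gamma_k(U_k-U'_k)+Y_k|\leq\lambda_{k-1}+c_k^{5/4}\tau_k\;\Big|\;\mathcal A_k\Big]\leq10\,\frac{\lambda_{k-1}+c_k^{5/4}\tau_k}{c_k\tau_k}\leq Cc_k^{1/4}.
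\]
Together with~\eqref{eq:effect}, this gives $\P[\mathcal E_{n-1}^c]\leq Cc_n^{1/4}$, and $\P[\mathcal E_k\setminus\mathcal E_{k-1}]\leq Cc_k^{1/4}$ for $k<n$. Hence, for a fixed large $k_0$ and all $n>k_0$,
\[
\P[\mathcal E_{k_0}]\geq1-C\sum_{k>k_0}c_k^{1/4}\geq\frac12 .
\]
This contradicts~\eqref{eq:close}. So there is a value of $\Xi$ for which no strong solution exists, and we take $\beta=\beta_\Xi$.
\end{proof}

\begin{thebibliography}{DMS25}

\bibitem[CJ26]{CJ26}
P.~Cardaliaguet and B.~Jourdain. Regularization of a mean-field SDE by an additive common noise: the conditional expectation case. arXiv:2605.11785, 2026.

\bibitem[Del24]{Del24}
L.~Dello~Schiavo. Massive particle systems, Wasserstein Brownian motions, and the Dean--Kawasaki equation. arXiv:2411.14936, 2024.

\bibitem[DH22]{DH22}
F.~Delarue and W.~R.~P. Hammersley. Rearranged stochastic heat equation. arXiv:2210.01239, 2022.

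\bibitem[DMS25]{DMS25}
F.~Delarue, M.~Martini and G.~E. Sodini. HJB equations driven by the Dirichlet--Ferguson Laplacian in Wasserstein--Sobolev spaces. arXiv:2511.03522, 2025.

\bibitem[DO24]{DO24}
F.~Delarue and Y.~Ouknine. Intrinsic regularization by noise for $1d$ mean field games. arXiv:2401.13844, 2024.

\bibitem[Dor07]{Dor07}
A.~A. Dorogovtsev. \emph{Measure-valued processes and stochastic flows} (in Russian). Institute of Mathematics of the NAS of Ukraine, Kiev, 2007.

\bibitem[Har84]{Har84}
T.~E. Harris. Coalescing and noncoalescing stochastic flows in $R_1$. \emph{Stochastic Process. Appl.}, 17:187--210, 1984.

\bibitem[HR26]{HR26}
E.~Hess-Childs and K.~Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883, 2026.

\bibitem[HSS21]{HSS21}
W.~R.~P. Hammersley, D.~\v{S}i\v{s}ka and {\L}.~Szpruch. Weak existence and uniqueness for McKean--Vlasov SDEs with common noise. \emph{Ann. Probab.}, 49:527--555, 2021.

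\bibitem[Jou97]{Jou97}
B.~Jourdain. Diffusions with a nonlinear irregular drift coefficient and probabilistic interpretation of generalized Burgers' equations. \emph{ESAIM Probab. Stat.}, 1:339--355, 1997.

\bibitem[Kon17]{Kon17}
V.~Konarovskyi. A system of coalescing heavy diffusion particles on the real line. \emph{Ann. Probab.}, 45:3293--3335, 2017.

\bibitem[KR19]{KR19}
V.~Konarovskyi and M.-K. von Renesse. Modified massive Arratia flow and Wasserstein diffusion. \emph{Comm. Pure Appl. Math.}, 72:764--800, 2019.

\bibitem[KX99]{KX99}
T.~G. Kurtz and J.~Xiong. Particle representations for a class of nonlinear SPDEs. \emph{Stochastic Process. Appl.}, 83:103--126, 1999.

\bibitem[Lac18]{Lac18}
D.~Lacker. On a strong form of propagation of chaos for McKean--Vlasov equations. \emph{Electron. Commun. Probab.}, 23, 2018.

\bibitem[LR02]{LR02}
Y.~Le~Jan and O.~Raimond. Integration of Brownian vector fields. \emph{Ann. Probab.}, 30:826--873, 2002.

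\bibitem[LZ26]{LZ26}
D.~Luo and G.~Zhao. Strong solvability and its failure for critical SDEs. arXiv:2610.41128, 2026.

\bibitem[Mar21]{Mar21}
V.~Marx. Infinite-dimensional regularization of McKean--Vlasov equation with a Wasserstein diffusion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57, 2021. Section numbers refer to the arXiv version of February 2020.

\bibitem[Mat89]{Mat89}
H.~Matsumoto. Coalescing stochastic flows on the real line. \emph{Osaka J. Math.}, 26:139--158, 1989.

\bibitem[MV20]{MV20}
Y.~Mishura and A.~Veretennikov. Existence and uniqueness theorems for solutions of McKean--Vlasov stochastic equations. \emph{Theory Probab. Math. Statist.}, 103:59--101, 2020.

\bibitem[RZ21]{RZ21}
M.~R\"ockner and X.~Zhang. Well-posedness of distribution dependent SDEs with singular drifts. \emph{Bernoulli}, 27:1131--1158, 2021.

\bibitem[SV79]{SV79}
D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional diffusion processes}. Springer, 1979.

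\bibitem[Tsi75]{Tsi75}
B.~S. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.}, 20:416--418, 1975.

\bibitem[Ver80]{Ver80}
A.~Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Mat. Sb.}, 111(153):434--452, 1980.

\bibitem[WW04]{WW04}
J.~Warren and S.~Watanabe. On spectra of noises associated with Harris flows. \emph{Adv. Stud. Pure Math.}, 41:351--373, 2004.

\bibitem[Zvo74]{Zvo74}
A.~K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Mat. Sb.}, 93(135):129--149, 1974.

\end{thebibliography}
\end{document}
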